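\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\K{{\mathcal K}}
\def\Pic{\operatorname{Pic}}
\def\Supp{\operatorname{Supp}}
\def\codim{\operatorname{codim}}
\def\mult{\operatorname{mult}}
\def\Ext{{\mathcal E}xt}
\def\Hom{{\mathcal H}om}

\begin{document}
\title[Kodaira vanishing in low degrees]{Kodaira vanishing in low degrees and Cox rings of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ample line bundle on a smooth complex projective variety $Z$. We prove that $H^i(Z,mK_Z+kA)=0$ for all positive integers $i,m,k$ with $k>(m-1)(i+1)$. The bound is sharp and does not depend on the dimension of $Z$. It comes from a vanishing theorem for klt pairs, in which nefness is replaced by a lower bound on the degrees of rational curves. We apply the theorem to polarized manifolds, where we also describe the borderline case, and to Cox rings of hypersurfaces in varieties which need not be Mori dream spaces.
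\end{abstract}
\maketitle

\section*{Introduction}
Let $Z$ be a smooth complex projective variety with finitely generated Picard group, and let $X\subset Z$ be a smooth ample hypersurface of dimension at least three, with equation $f$. The Cox rings $\R(Z)$ and $\R(X)$ are related, one degree at a time, by the exact sequences
\[
 0\to H^0(Z,D-X)\xrightarrow{\ f\ } H^0(Z,D)\to H^0(X,D|_X)\to H^1(Z,D-X).
\]
Following work of Hausen~\cite{Hau} and Jow~\cite{Jow}, Artebani and Laface~\cite{ArLa} showed that, if $Z$ is a Mori dream space, then $\R(X)=\R(Z)/(f)$ exactly when the irrelevant locus of $Z$ has codimension at least three. Otherwise $\R(X)$ may fail to be finitely generated~\cite{Ot}. The additional sections have been computed in several toric cases~\cite{HeLaUg,ArLaUg}.

For an arbitrary $Z$ the standard way to control the last term of the sequence is Kodaira vanishing. This kills all the higher cohomology, although only $H^1$ matters here. So one would like to know how much positivity is needed to kill $H^i$ when $i$ is small compared with $n=\dim Z$. The usual vanishing theorems for divisors which are not nef concern the opposite range, where $i$ exceeds the dimension of a base locus (see~\cite{Ku}).

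We answer this question for pluricanonical adjoint divisors. If $A$ is an ample line bundle, Mori's cone theorem implies that $K_Z+(n+1)A$ is nef~\cite{Fu,Io}. Hence $mK_Z+kA$ has no higher cohomology for $k>(m-1)(n+1)$. We show that the dimension can be replaced by the cohomological degree: on every smooth projective variety, and for all $i,m\geq 1$,
\[
 H^i(Z,mK_Z+kA)=0\qquad\text{if}\quad k>(m-1)(i+1).
\]
For instance $H^1(Z,2K_Z+3A)=0$ in every dimension, and no positive multiple of $K_Z+kA$ has cohomology in degrees $0<i<k$. To our knowledge no bound independent of the dimension was available, even for $i=1$ and $m=2$.

More generally, let $(Z,\Delta)$ be a klt pair, and let $B$ be an ample $\qq$-divisor of degree greater than $i+1$ on all rational curves. We prove that $H^i(Z,D)=0$ whenever $D-K_Z-\Delta$ is a positive multiple of $K_Z+\Delta+B$. This last divisor need not be nef, nor even pseudoeffective.

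The proof follows the minimal model program with scaling of $B$. The main point is that every model in the program agrees with an open subset of $Z$ outside codimension $i+2$, however singular that model is. A duality argument then transports $H^i$ from one model to the next. The sharp constant rests on the optimal bend-and-break theorem of Jovinelly, Lehmann and Riedl~\cite{JLR}.

The codimension estimate is proved in Section~1, and the main result, Theorem~\ref{main}, in Section~2. Section~3 treats polarized manifolds and shows that the bound is optimal. In Section~4 we return to hypersurfaces and their Cox rings.

\section{Rational curves and adjoint models}
We work over the complex numbers with the terminology of~\cite{KoMo}, except that $a(E,V,\Delta_V)$ denotes the \emph{log} discrepancy. Boundaries are effective $\qq$-divisors. In Sections~1 and~2 we fix a klt pair $(Z,\Delta)$ of dimension $n$ and a projective morphism $\pi\colon Z\to S$ to a quasi-projective variety. Ampleness, nefness, bigness and numerical equivalence are relative to $S$ unless another base is named.

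\begin{definition}
The \emph{length} of an ample $\qq$-Cartier $\qq$-divisor $B$ on $Z$ is
\[
 \ell(B):=\min\{B\cdot C\ :\ C\subset Z\text{ a rational curve contracted by }\pi\}.
\]
We set $\ell(B)=\infty$ if there is no such curve.
\end{definition}

We will use the following known bound.

\begin{theorem}[\cite{Ka,JLR}]\label{length}
Let $(Y,\Gamma)$ be a klt pair and let $g\colon Y\to T$ be a projective morphism which is not finite and whose fibers have dimension at most $e$. If $-(K_Y+\Gamma)$ is $g$-ample, then $g$ contracts a rational curve $C$ with
\[
 -(K_Y+\Gamma)\cdot C\leq e+1.
\]
\end{theorem}

Kawamata proved this with $2e$ in place of $e+1$. His argument produces a component of a fiber whose normalization $P$, of dimension $d\geq1$, satisfies $-K_P\cdot H^{d-1}\geq H^d$, where $H$ is the pull-back of $-(K_Y+\Gamma)$. By~\cite{JLR}, if $C_0$ is a curve in the smooth locus of $P$ with $K_P\cdot C_0<0$, then $P$ contains a rational curve of $H$-degree at most $(d+1)(H\cdot C_0)/(-K_P\cdot C_0)$. Taking for $C_0$ a general complete intersection of multiples of $H$ gives the stated constant.

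Hacon and McKernan~\cite{HaMc} showed that the indeterminacy of a rational map from a klt variety produces rational curves in the target. The next proposition bounds the degree of such a curve by the \emph{codimension} of the indeterminacy locus. Its hypothesis is the klt condition for a generalized pair, in the sense of Birkar and Zhang~\cite{BiZh}. Playing a nef divisor against the length of extremal rays, as we do in the proof, is a familiar device of that theory.

\begin{proposition}\label{indet}
Let $(V,\Delta_V)$ be a klt pair, projective over $S$, let $r\colon W\to V$ be a projective log resolution and let $p\colon W\to Z$ be a morphism over $S$. Let $B$ be an ample $\qq$-divisor on $Z$. Assume that $B_V:=r_*p^*B$ is $\qq$-Cartier, that $F:=r^*B_V-p^*B$ is not zero, and that
\[
 a(E,V,\Delta_V)>\mult_EF
\]
for every $r$-exceptional prime divisor $E$. Let $c$ be the codimension of $r(\Supp F)$ in $V$. Then $p(\Supp F)$ contains a rational curve $C$, contracted by $\pi$, with $B\cdot C<c$.
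\end{proposition}

\begin{proof}
The divisor $F$ is $r$-exceptional, so $c\geq2$. It is effective by the negativity lemma~\cite[Lemma 3.39]{KoMo}. For a small rational $\varepsilon>0$ put
\[
 \Gamma:=r_*^{-1}\Delta_V+(1-\varepsilon)\sum E,\qquad
 \Theta:=\sum\bigl(a(E,V,\Delta_V)-\mult_EF-\varepsilon\bigr)E,
\]
where the sums run over the $r$-exceptional prime divisors. Then $(W,\Gamma)$ is klt, all the coefficients of $\Theta$ are positive, and
\begin{equation}\label{theta}
 K_W+\Gamma+p^*B=r^*(K_V+\Delta_V+B_V)+\Theta.
\end{equation}

Let $V'\subset V$ be the intersection of $\dim V-c$ general very ample divisors. It is a normal variety of dimension $c$ which meets $r(\Supp F)$. Let $W':=r^{-1}(V')$ and let $\Gamma',\Theta',F'$ be the restrictions of $\Gamma,\Theta,F$ to $W'$. By Bertini's theorem $W'$ is smooth and birational to $V'$, the pair $(W',\Gamma')$ is klt, and $\Theta'$ is exceptional over $V'$. Moreover $F'\neq0$ and $\Supp F'\subseteq\Supp\Theta'$. Adjunction and~\eqref{theta} give
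\[
 K_{W'}+\Gamma'+p^*B\sim_{\qq,V'}\Theta'.
\]

Let $Y_0$ be the normalization of the image of $W'$ in $Z\times_SV'$. It is projective and birational over $V'$. Both $r^*B_V$ and $p^*B$ come from $Y_0$, so $F'$ is the pull-back of a $\qq$-Cartier divisor $F_0$ on $Y_0$. Since $F_0\neq0$, some component of $F'$ is not contracted on $Y_0$.

By~\cite[Theorem 1.2]{BCHM} the pair $(W',\Gamma')$ has a $\qq$-factorial minimal model $(Y,\Gamma_Y)$ over $Y_0$. Let $p_Y\colon Y\to Z$ be the induced morphism and let $\Theta_Y$ be the strict transform of $\Theta'$. Then
\[
 K_Y+\Gamma_Y+p_Y^*B\sim_{\qq,V'}\Theta_Y .
\]
The divisor $\Theta_Y$ is effective and exceptional over $V'$, and it is not zero by the previous paragraph. By the negativity lemma it is not nef over $V'$. So it is negative on an extremal ray $R$ of $\overline{\rm NE}(Y/V')$. As $p_Y^*B$ is nef, $R$ is $(K_Y+\Gamma_Y)$-negative.

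The contraction of $R$ is birational, so its fibers have dimension at most $c-1$. By Theorem~\ref{length}, the ray $R$ contains a rational curve $C_Y$ with
\[
 p_Y^*B\cdot C_Y<-(K_Y+\Gamma_Y)\cdot C_Y\leq c.
\]
This curve is not contracted on $Y_0$, because $K_Y+\Gamma_Y$ is nef over $Y_0$. Since it is contracted on $V'$, its image $C:=p_Y(C_Y)$ is a rational curve in a fiber of $\pi$, and $B\cdot C<c$. Finally, the pull-back of $F_0$ has degree $-p_Y^*B\cdot C_Y<0$ on $C_Y$. Hence $C\subseteq p(\Supp F)$.
\end{proof}

Fix an ample $\qq$-divisor $B$ on $Z$. We recall the minimal model program with scaling of $B$. We use the version with ample models, which does not require $Z$ to be $\qq$-factorial. On a birational contraction $Z_j$ of $Z$ we write $K_j,\Delta_j,B_j$ for the push-forwards of $K_Z,\Delta,B$, and we put
\[
 N_j(\lambda):=K_j+\Delta_j+\lambda B_j .
\]

Start from $Z_0:=Z$, where $N_0(\lambda)$ is ample for $\lambda\gg0$, and let $\lambda$ decrease. Suppose that $N_{j-1}(\lambda)$ ceases to be ample at a value $\lambda_j\geq1$. By the cone and base point free theorems, $\lambda_j$ is rational and $N_{j-1}(\lambda_j)$ defines a contraction $Z_{j-1}\to T_j$. If this is birational, let $Z_j$ be the log canonical model of $(Z_{j-1},\Delta_{j-1})$ over $T_j$. It is the ample model of $N_0(\lambda)$ for $\lambda$ slightly less than $\lambda_j$, and we continue with it. These models exist and are finite in number by~\cite[Theorem 1.2 and Corollary 1.1.5]{BCHM}. We obtain rational numbers $\lambda_1>\dots>\lambda_s\geq1$, with $s\geq 0$, and birational contractions
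\[
 Z=Z_0\dashrightarrow Z_1\dashrightarrow\dots\dashrightarrow Z_s
\]
with the following properties.
\begin{itemize}
\item[(a)] Each pair $(Z_j,\Delta_j)$ is klt, and $B_j$ is $\qq$-Cartier.
\item[(b)] The divisors $N_{j-1}(\lambda_j)$ and $N_j(\lambda_j)$ are pull-backs of the same ample divisor on $T_j$. The divisors $-(K_{j-1}+\Delta_{j-1})$ and $K_j+\Delta_j$ are ample over $T_j$.
\item[(c)] Either $N_s(1)$ is nef and big, or there are a rational $\lambda\geq1$ and a contraction $Z_s\to T$ over $S$, with $\dim T<n$, such that over $T$ the divisor $-(K_s+\Delta_s)$ is ample and numerically equivalent to $\lambda B_s$.
\end{itemize}

Let $W$ be a common log resolution, with morphisms $p_j\colon W\to Z_j$, and put
\[
 G_j:=p_{j-1}^*(K_{j-1}+\Delta_{j-1})-p_j^*(K_j+\Delta_j).
\]
By (b) and the negativity lemma, $G_j$ is effective and $p_j$-exceptional, and
\begin{equation}\label{step}
 p_j^*B_j-p_{j-1}^*B_{j-1}=G_j/\lambda_j .
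\end{equation}
We define
\[
 F_j:=p_j^*B_j-p_0^*B=\sum_{h\leq j}G_h/\lambda_h,\qquad
 \Sigma_j:=p_j(\Supp F_j)\subset Z_j .
\]

\begin{theorem}\label{codim}
For $1\leq j\leq s$ the following hold:
\begin{enumerate}
\item $\codim\Sigma_j>\lambda_j\,\ell(B)\geq\ell(B)$;
\item the map $Z_j\dashrightarrow Z$ is an open immersion on $Z_j-\Sigma_j$;
\item $\Sigma_j$ contains the exceptional locus of $Z_j\to T_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a prime divisor of $W$. Since $(Z,\Delta)$ is klt and $\lambda_h\geq\lambda_j$ for $h\leq j$, we have
\[
 a(E,Z_j,\Delta_j)=a(E,Z,\Delta)+\sum_{h\leq j}\mult_EG_h>\lambda_j\mult_EF_j .
\]
So (i) follows from Proposition~\ref{indet}, applied to $V=Z_j$ and to the divisor $\lambda_jB$.

Over $Z_j-\Sigma_j$ the divisor $p_0^*B$ is trivial on the fibers of $p_j$. These fibers are therefore contracted by $p_0$, and $Z_j-\Sigma_j\to Z$ is a morphism. For $\lambda$ slightly less than $\lambda_j$ we have
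\begin{equation}\label{fixed}
 p_0^*N_0(\lambda)=p_j^*N_j(\lambda)+\sum_{h\leq j}(1-\lambda/\lambda_h)G_h ,
\end{equation}
where $N_j(\lambda)$ is ample. Let $C\subset W$ be a curve, contracted on $S$, such that $p_j(C)$ is a curve not contained in $\Sigma_j$. The right hand side of~\eqref{fixed} is positive on $C$, so $p_0$ does not contract $C$. Thus our birational morphism is quasi-finite, and (ii) follows from Zariski's main theorem.

On the same curve $C$ we have $G_j\cdot C\geq0$. If $C$ were contracted on $T_j$, then (b) and the definition of $G_j$ would give $G_j\cdot C<0$. This proves (iii).
\end{proof}

\begin{corollary}\label{model}
\begin{enumerate}
\item If $K_Z+\Delta+B$ is big, then its ample model is isomorphic to an open subset of $Z$ away from a closed subset which is empty or has codimension greater than $\ell(B)$.
\item Let $Z\dashrightarrow Z^+$ be a $(K_Z+\Delta)$-flip. If $-(K_Z+\Delta)\cdot C\geq b$ for all flipping rational curves $C$, then the flipped locus has codimension greater than $b$ in $Z^+$.
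\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the first case of (c) occurs. The ample model is $T_s$ if $s\geq 1$ and $\lambda_s=1$, and it is $Z_s$ otherwise. In both cases it suffices to remove the image of $\Sigma_s$, where $\Sigma_0=\emptyset$. For (ii), take for $\pi$ the flipping contraction and put $B=-(K_Z+\Delta)$. Then $\lambda_1=1$ and $Z_1=Z^+$.
\end{proof}

\section{Cohomology of adjoint divisors}
We now use Theorem~\ref{codim} to follow cohomology along the program. For a Weil divisor $D$ we write $H^i(Z,D)$ for $H^i(Z,\Osh_Z(D))$. The first lemma collects two standard consequences of the relative Kawamata--Viehweg theorem~\cite[Theorem 1-2-3]{KMM}.

\begin{lemma}\label{dual}
Let $(V,\Delta_V)$ be a klt pair of dimension $n$ and let $D$ be a $\qq$-Cartier Weil divisor on $V$. Let $u\colon W\to V$ be a projective log resolution of $\Delta_V$ and $D$, and put $M:=\lfloor u^*D\rfloor$.
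\begin{enumerate}
\item The natural map $H^i(V,D)\to H^i(W,M)$ is injective for every $i$.
\item If $g\colon W\to T$ is projective and surjective, and $-u^*D$ is $g$-nef and $g$-big, then
\[
 R^ig_*\Osh_W(M)\cong\Ext^{\,i-n}\bigl(g_*\Osh_W(K_W-M),\,\omega_T^\bullet\bigr),
\]
where $\omega_T^\bullet$ is the dualizing complex. In particular this sheaf is zero for $i<n-\dim T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K_W+\Delta_W=u^*(K_V+\Delta_V)$ and put
\[
 M':=\lceil u^*D-\Delta_W\rceil=K_W+\lceil u^*(D-K_V-\Delta_V)\rceil .
\]
The coefficients of $\Delta_W$ are less than one, so $M'\geq M$. Both $\Osh_W(M)$ and $\Osh_W(M')$ push forward to $\Osh_V(D)$, and $\Osh_W(M')$ has no higher direct images under $u$. Hence the composition $H^i(V,D)\to H^i(W,M)\to H^i(W,M')$ is an isomorphism, which gives (i).

In (ii), the divisor $K_W-M=K_W+\lceil-u^*D\rceil$ has no higher direct images under $g$, so the formula is Grothendieck duality. The last assertion holds because $\omega_T^\bullet$ has no cohomology in degrees less than $-\dim T$.
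\end{proof}

\begin{theorem}\label{main}
Let $(Z,\Delta)$ be a klt pair, let $\pi\colon Z\to S$ be projective, and let $D$ be a $\qq$-Cartier Weil divisor such that
\[
 D\equiv K_Z+\Delta+t\,(K_Z+\Delta+B),
\]
where $t>0$ is rational and $B$ is an ample $\qq$-divisor. Let $i\geq1$.
\begin{enumerate}
\item If $\ell(B)>i+1$, then $R^i\pi_*\Osh_Z(D)=0$.
\item If $\ell(B)=i+1$ and $R^i\pi_*\Osh_Z(D)\neq0$, then a dense open subset of $Z$ has a projective fibration over $S$ whose general fiber $P$ has dimension $i$ and satisfies $-(K_P+\Delta|_P)\equiv B|_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $S$ is affine. Suppose that $\ell(B)\geq i+1$ and $H^i(Z,D)\neq0$. We will show that $\ell(B)=i+1$ and that the fibration in (ii) exists.

After replacing $B$ by a numerically equivalent divisor, we have an equality $D=(1+t)(K_Z+\Delta)+tB$. Run the program of Section~1. The push-forward
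\[
 D_j=(1+t)(K_j+\Delta_j)+tB_j
\]
of $D$ is a $\qq$-Cartier Weil divisor on $Z_j$. We choose $W$ to be a log resolution of the divisors $D_j$ as well. By Theorem~\ref{codim},
\begin{equation}\label{small}
 \codim\Sigma_j\geq i+2\qquad\text{for }1\leq j\leq s.
\end{equation}

\smallskip\noindent
\emph{Step 1: $H^i(Z_{j-1},D_{j-1})$ injects into $H^i(Z_j,D_j)$.}
Put $\mu:=1+t-t/\lambda_j\geq1$ and $M:=\lfloor p_{j-1}^*D_{j-1}\rfloor$. By~\eqref{step},
\[
 p_{j-1}^*D_{j-1}=p_j^*D_j+\mu G_j .
\]
Since $G_j$ is effective and $p_j$-exceptional, we get $p_{j*}\Osh_W(M)=\Osh_{Z_j}(D_j)$. By Lemma~\ref{dual}(i) and the Leray spectral sequence, it is enough to prove that
\begin{equation}\label{higher}
 R^hp_{j*}\Osh_W(M)=0\qquad\text{for }1\leq h\leq i.
\end{equation}

Over $T_j$ we have $D_{j-1}\equiv\mu(K_{j-1}+\Delta_{j-1})$, so $-p_{j-1}^*D_{j-1}$ is $p_j$-nef. It is $p_j$-big because $p_j$ is birational. The variety $Z_j$ is Cohen--Macaulay, with dualizing sheaf $\omega=\Osh_{Z_j}(K_j)$. Thus Lemma~\ref{dual}(ii) gives
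\[
 R^hp_{j*}\Osh_W(M)\cong\Ext^h(\mathcal F,\omega),\qquad
 \mathcal F:=p_{j*}\Osh_W(K_W-M)\subseteq\Osh_{Z_j}(K_j-D_j).
\]

We claim that the quotient $\mathcal Q:=\Osh_{Z_j}(K_j-D_j)/\mathcal F$ is supported on $\Sigma_j$. Write $K_W+\Delta_W=p_j^*(K_j+\Delta_j)$. Over $Z_j-\Sigma_j$ the divisor $G_j$ is zero, so there
\[
 K_W-M=\lceil p_j^*(K_j+\Delta_j-D_j)-\Delta_W\rceil .
\]
Let $\varphi$ be a local section of $\Osh_{Z_j}(K_j-D_j)$ on $Z_j-\Sigma_j$. The divisor ${\rm div}(\varphi)+K_j+\Delta_j-D_j$ is effective and $\qq$-Cartier, so its pull-back is effective. As the coefficients of $\Delta_W$ are less than one, ${\rm div}(\varphi)+K_W-M\geq0$. This proves the claim.

The sheaf $\Osh_{Z_j}(D_j)$ is Cohen--Macaulay by~\cite[Corollary 5.25]{KoMo}. Hence so is $\Osh_{Z_j}(K_j-D_j)=\Hom(\Osh_{Z_j}(D_j),\omega)$, and $\Ext^h(\Osh_{Z_j}(K_j-D_j),\omega)=0$ for $h\geq1$. Therefore
\[
 \Ext^h(\mathcal F,\omega)\cong\Ext^{h+1}(\mathcal Q,\omega)\qquad\text{for }h\geq1.
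\]
The last sheaf vanishes when $h+1<\codim\Supp\mathcal Q$. So~\eqref{higher} follows from~\eqref{small}.

\smallskip\noindent
\emph{Step 2: the last model.}
By Step 1 we have $H^i(Z_s,D_s)\neq0$. Since $D_s-K_s-\Delta_s=tN_s(1)$, Kawamata--Viehweg vanishing~\cite[Theorem 1-2-5 and Remark 1-2-6]{KMM} excludes the first case of (c). So there is a contraction $Z_s\to T$ as in the second case. Put $e:=n-\dim T\geq1$. Over $T$ we have
\[
 D_s\equiv(1+t-t/\lambda)(K_s+\Delta_s),
\]
so $-D_s$ is ample over $T$. Lemma~\ref{dual}, applied to $W\to T$, shows that $H^h(Z_s,D_s)=0$ for $h<e$. Thus $e\leq i$.

By~\eqref{small} we get $\dim\Sigma_s<\dim T$. So, by Theorem~\ref{codim}(ii), the preimage in $Z_s$ of a dense open subset of $T$ is an open subset of $Z$. A general fiber $P$ is then a projective subvariety of $Z$, contracted by $\pi$. The pair $(P,\Delta|_P)$ is klt, and $-(K_P+\Delta|_P)\equiv\lambda B|_P$. Theorem~\ref{length} provides a rational curve $C\subseteq P$ with
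\[
 i+1\leq\ell(B)\leq B\cdot C\leq\lambda B\cdot C\leq e+1\leq i+1 .
\]
Hence $\ell(B)=i+1$, $\lambda=1$ and $e=i$, as required.
\end{proof}

When $Z$ is projective, the theorem enlarges the cone on which Kodaira vanishing holds in a given degree. Define
\[
 \K_i:=\{\,t(K_Z+\Delta+B)\ :\ t\in\qq_{>0},\ B\text{ ample},\ \ell(B)>i+1\,\}\subseteq N^1(Z)_\qq .
\]
These are convex cones, stable under the addition of nef classes, and $\K_1\supseteq\K_2\supseteq\cdots$. They contain every ample class $L$, as one sees by taking $B=L/t-K_Z-\Delta$ with $t$ small.

\begin{corollary}\label{cone}
Let $(Z,\Delta)$ be a projective klt pair and let $D$ be a $\qq$-Cartier Weil divisor. If the class of $D-K_Z-\Delta$ lies in $\K_q$, then $H^i(Z,D)=0$ for $1\leq i\leq q$.\qed
\end{corollary}

\begin{remark}
If $S$ is a point, it is enough in Theorem~\ref{main} to compute $\ell(B)$ on the rational curves contained in the augmented base locus of $K_Z+\Delta+B$. Indeed, the curves given by Proposition~\ref{indet} lie in $p_0(\Supp F_s)$, which is contained in that locus by~\eqref{fixed}. In the second case of (c) the locus is the whole of $Z$.
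\end{remark}

\begin{remark}
With Kawamata's constant $2e$ in Theorem~\ref{length}, the same proof gives the vanishing for $\ell(B)>2i$. So~\cite{JLR} is needed only for the sharp constant, and not at all when $i=1$. Step~1 is modelled on the comparison of cohomology across walls in geometric invariant theory (see~\cite{Te}), with $\Sigma_j$ in the role of the unstable locus.
\end{remark}

\section{Polarized manifolds}
In this section $Z$ is a smooth projective variety of dimension $n$ and $A$ is an ample line bundle on it. Since $\ell(A)\geq1$, no hypothesis on rational curves is needed.

\begin{theorem}\label{smooth}
Let $i,m,k$ be positive integers.
\begin{enumerate}
\item If $k>(m-1)(i+1)$, then $H^i(Z,mK_Z+kA+N)=0$ for every nef line bundle $N$.
\item If $k=(m-1)(i+1)$, then $H^i(Z,mK_Z+kA)=0$, unless a dense open subset of $Z$ is fibered in projective spaces $\pp^i$ on which $A$ restricts to $\Osh(1)$.
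\end{enumerate}
\end{theorem}

\begin{proof}
For $m=1$ this is Kodaira vanishing. For $m\geq2$ apply Theorem~\ref{main} with $t=m-1$ and $B=(kA+N)/(m-1)$. This proves (i). In (ii) we have $B=(i+1)A$. If the group is not zero, we obtain a fibration whose general fiber $P$ is smooth, of dimension $i$, with $-K_P\equiv(i+1)A|_P$. By the theorem of Kobayashi and Ochiai~\cite{KoOc}, $(P,A|_P)\cong(\pp^i,\Osh(1))$.
\end{proof}

\begin{corollary}
For all positive integers $m$ and $k$,
\[
 H^i\bigl(Z,\,m(K_Z+kA)\bigr)=0\qquad\text{for }0<i<k .
\]
\end{corollary}

\begin{proof}
If $i<k$, then $mk>(m-1)(i+1)$.
\end{proof}

\begin{remark}
The bound is optimal for every $m\geq2$ and every $1\leq i\leq n$. Let $Z=\pp^i\times Y$ and $A=\Osh(1)\boxtimes A_Y$, with $A_Y$ sufficiently ample. If $1\leq k\leq(m-1)(i+1)$, then $mK_Z+kA$ has degree at most $-i-1$ on $\pp^i$. By the K\"unneth formula its $H^i$ is not zero.
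\end{remark}

\begin{remark}
Let $\tau>0$ be rational, with $K_Z+\tau A$ big. By Corollary~\ref{model}, the ample model of $K_Z+\tau A$ agrees with an open subset of $Z$ outside a set of dimension less than $n-\tau$. For $\tau=n-1$ and $\tau=n-2$ this is the classical fact that the first and second reductions of adjunction theory have centers of dimension zero and at most one (see~\cite{Fu,Io,BeSo}, and~\cite{An} for the approach by scaling). For a single extremal contraction of $Z$, the bound follows from the Ionescu--Wi\'sniewski inequality~\cite{Io,Wi}. That inequality requires the source to be smooth, which is why it cannot be iterated along the program.
\end{remark}

\section{Hypersurfaces and their Cox rings}
We first lift sections from complete intersections, with no assumption on their singularities.

\begin{theorem}\label{lift}
Let $(Z,\Delta)$ be a projective klt pair. Let $X_1,\dots,X_c$ be nef effective Cartier divisors, defined by sections $f_1,\dots,f_c$, whose scheme-theoretic intersection $X$ has codimension $c$. Let $D$ be a $\qq$-Cartier Weil divisor such that the class of $D-K_Z-\Delta-\sum_jX_j$ lies in $\K_c$. Then restriction induces an isomorphism
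\[
 H^0(Z,D)\Big/\sum_jf_j\,H^0(Z,D-X_j)\ \cong\ H^0\bigl(X,\Osh_Z(D)|_X\bigr).
\]
\end{theorem}

\begin{proof}
The sheaf $\Osh_Z(D)$ is Cohen--Macaulay, so its Koszul complex with respect to $f_1,\dots,f_c$ is a resolution of $\Osh_Z(D)|_X$ of length $c$. The terms are sums of sheaves $\Osh_Z(D-\sum_{j\in I}X_j)$, with $I\subseteq\{1,\dots,c\}$. Since $\K_c$ is stable under the addition of nef classes, Corollary~\ref{cone} shows that these sheaves have no cohomology in degrees $1,\dots,c$. Hence the resolution remains exact on global sections.
\end{proof}

For example, let $Z$ be smooth, let $A$ be an ample line bundle and let $X$ be a nef effective divisor. Then all sections of $(mK_Z+kA+X)|_X$ extend to $Z$ as soon as $m\geq1$ and $k\geq2m-1$.

\begin{corollary}\label{cox}
Let $Z$ be a smooth projective variety with finitely generated Picard group. Let $X\subset Z$ be a smooth complete intersection of $c$ ample divisors, with equations $f_1,\dots,f_c$, and assume that $\dim X\geq3$. Then the homomorphism
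\[
 \R(Z)/(f_1,\dots,f_c)\longrightarrow\R(X)
\]
is bijective in every degree $w\in\Pic(Z)=\Pic(X)$ such that $w-K_X$ lies in the cone $\K_c$ of $(Z,0)$.
\end{corollary}

\begin{proof}
The Picard groups agree by the Lefschetz theorem for ample vector bundles~\cite[Theorem 7.1.1 and Example 7.1.5]{La}. By adjunction $K_X$ is the restriction of $K_Z+\sum_jX_j$, so Theorem~\ref{lift} applies.
\end{proof}

\begin{remark}
Kodaira vanishing gives Corollary~\ref{cox} only when $w-K_X$ is ample on $Z$. The cone $\K_c$ can be much larger. In the extreme case where $-K_Z$ is ample of length greater than $c+1$, it contains every class $L$: take $B=-K_Z+L/t$ with $t$ large. The homomorphism is then an isomorphism.
\end{remark}

\begin{remark}
The range of degrees in Corollary~\ref{cox} cannot be enlarged to the closure of the cone. Let $X$ be a smooth hypersurface of bidegree $(d,e)$ in $\pp^1\times\pp^r$, with $d,e\geq1$ and $r\geq3$, as in~\cite{Ot}. Here $\K_1$ is the half plane where the first coordinate is positive. So $\R(Z)/(f)\to\R(X)$ is bijective in all degrees $(a,b)$ with $a>d-2$, whether or not $\R(X)$ is finitely generated. In degree $(d-2,b)$ its cokernel is $H^1(Z,\Osh(-2,b-e))$, which is not zero for $b\geq e$.
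\end{remark}

\end{document}
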